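\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{\textbf{A convergent moment-equation closure for bistable vibrational systems under correlated Gaussian noise}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a closure of the two-time moment equations that converges to the exact steady state statistics of a bistable oscillator, with or without electromechanical coupling, under Gaussian excitation such as Pierson--Moskowitz waves. The excitation spectrum is fitted by a shaping filter with error $\varepsilon$, and the Hermite moment equations up to order $N$ are closed by selecting their solution of minimum norm. We prove that i) the filter changes the single-time and two-time moments by at most $C\varepsilon\exp(C\sqrt{\log(1/\varepsilon)})$, uniformly in time, and ii) for a given filter the closure error is at most $C'\exp(-c'N^{1/3})$ and is enclosed by a computable error bar that decays at this rate. The power of $\varepsilon$ is optimal. The first estimate holds even though the Pierson--Moskowitz process is not the output of any causal filter, and it also covers spectra with a low-frequency gap. No smallness of the nonlinearity, the noise intensity or the correlation time is assumed. The method thus replaces the moment-equation-copula closure of Joo and Sapsis, which has a fixed and unquantified error, by a hierarchy with proven convergence rates for the same systems.
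\end{abstract}

\section{Introduction}
Ocean waves, wind and ambient vibration excite structures and energy harvesters through random forces with strongly colored spectra. The design of such devices depends on the steady state statistics of their response. For an oscillator with a double-well potential these statistics are far from Gaussian and are not known in closed form. Our subject is their deterministic approximation with a controlled error.

The most widely used approximations are statistical linearization \cite{Roberts03} and non-Gaussian moment closures, including truncated Hermite expansions \cite{Bover78,Crandall80}. For colored excitation, Athanassoulis et al.\ \cite{Athanassoulis13} closed the two-time moment equations with a Gaussian assumption. Joo and Sapsis \cite{Joo15} treated bistable systems by combining a bimodal marginal with a Gaussian copula. Their moment-equation-copula-closure (MECC) method is inexpensive and agrees well with their simulations, but it has no error estimate and no parameter that can be refined. Later generalized Fokker--Planck equations \cite{Mamis19} retain more of the memory of the excitation, and their accuracy is likewise assessed by simulation.

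Rigorous results are available for Markovian models. Semidefinite programming gives bounds on stationary moments \cite{Kuntz16,Fantuzzi16}, with no general guarantee of convergence. The projection method of Dai and Harrison \cite{Dai92} was extended to diffusions on $\R^d$ in \cite{He11}, where convergence is obtained, without a rate, for uniformly elliptic diffusions with Lipschitz coefficients and conditionally on a uniqueness conjecture. Galerkin error estimates are known for white-noise Langevin dynamics with a periodic potential \cite{Roussel18}. Recently Bal et al.\ \cite{Bal26} proved algebraic convergence of several closures for elliptic diffusions on a torus over finite times. They point out that the corresponding proof on $\R^d$ rests on unverified stability assumptions.

To use any of these methods for wave loads, one replaces the excitation by filtered white noise \cite{Spanos86}. This step also needs justification. The Pierson--Moskowitz spectrum violates the Paley--Wiener condition $\int|\log S|(1+\omega^2)^{-1}d\omega<\infty$, so the process is determined by its past and no causal filter produces it. The ergodic theory of \cite{Hairer07,Panloup20} requires noise that is not determined by its past. A direct comparison of trajectories gives a bound that grows exponentially in time and says nothing about the steady state.

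In this work we bound both the closure error and the filter error for the two systems studied in \cite{Joo15}. The closure extends the Dai--Harrison projection to two-time statistics, and we prove that it converges unconditionally, at a stretched exponential rate, despite the cubic force and the degenerate noise. We then prove that the response moments depend on the excitation spectrum in an almost Lipschitz manner, uniformly in time. To our knowledge, the result is the first closure for these systems whose convergence has been proved. The work is analytical and reports no computations.

\section{Description and Analysis of the Method}
The method has two components:
\begin{itemize}
\item \textit{Two-time moment equations for a filtered model}. They are linear and exact for that model, but underdetermined.
\item \textit{A minimum-norm closure}. Among their solutions we select the one with the smallest Hermite moments. No shape is assumed for the probability density function (pdf).
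\end{itemize}
We consider the harvester
\begin{align}
\ddot x+\lambda\dot x+U'(x)+\alpha v=f,\qquad \dot v+\beta v=\delta\dot x,\qquad U(x)=\tfrac12k_1x^2+\tfrac14k_3x^4,
\label{eom}
\end{align}
with $\lambda,k_3,\beta,\delta>0$, $\alpha\ge0$ and $k_1\neq0$. It is bistable for $k_1<0$. The force $f$, equal to $\ddot y$ for a base motion $y$, is a zero-mean stationary Gaussian process, possibly generalized, with covariance $\int_\R S(\omega)e^{i\omega\tau}d\omega$. We fix constants $S_*,c_*>0$, $\omega_*\ge1$ and an integer $s\geq1$, and consider even spectra with
\begin{align}
0\le S(\omega)\le S_*\ \text{ for all }\omega,\qquad S(\omega)\ge c_*|\omega|^{2-2s}\ \text{ for }|\omega|\ge\omega_*.
\label{class}
\end{align}
Let $X=(x,\dot x,v)$ start from a deterministic state. For polynomials $\varphi,\psi$ and a maximal lag $T$, we seek
\begin{align}
M_S(\tau)=\lim_{t\to\infty}M_S(t,\tau),\qquad M_S(t,\tau)=\E\big[\varphi(X(t+\tau))\,\psi(X(t))\big],\qquad 0\le\tau\le T.
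\end{align}
The existence of the limit is proved below. The letters $C,c$ denote positive constants that may change from line to line.

\subsection{Two-time Moment System}
We replace the force by
\begin{align}
f=\sigma\dot B_0+\mathbf c^T\xi,\qquad d\xi=A\xi\,dt+\mathbf b\,dB_1,
\label{filter}
\end{align}
where $B=(B_0,B_1)$ is a standard Brownian motion, $\sigma>0$, the matrix $A$ is stable, $(A,\mathbf b)$ is controllable and $\xi$ is stationary. The spectrum $S_\varepsilon=(\sigma^2+|\mathbf c^T(i\omega-A)^{-1}\mathbf b|^2)/2\pi$ is required to satisfy
\begin{align}
S\le S_\varepsilon\le S+\varepsilon,\qquad 0<\varepsilon\le\tfrac12.
\label{fit}
\end{align}
Such filters are constructed in Section \ref{sec_app}. The augmented state $Z=(X,\xi)\in\R^d$ obeys
\begin{align}
dZ=(\mathsf MZ-k_3x^3\mathbf e_2)\,dt+\Sigma\,dB,
\label{sde}
\end{align}
where $\mathsf M$ collects the linear terms, $\mathbf e_2$ is the velocity direction, and the first column of $\Sigma$ is $\sigma\mathbf e_2$. We write $\cL$ for the generator, $\cT_t$ for the semigroup and $\mu$ for the stationary law (see Lemma \ref{lem_analytic}).

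Let $\cP_N$ be the polynomials of degree at most $N$, where $N\ge\deg\varphi$, and let $N'=N+2+\deg\psi$. In the steady state, $m(P)=\E[P(Z)]$ and $\Lambda_\tau(P)=\E[P(Z(\tau))\psi(Z(0))]$ define linear functionals on $\cP_{N'}$. By It\^o's formula, for all $P\in\cP_N$,
\begin{align}
m(1)=1,\qquad m(\cL P)=0,\qquad \Lambda_\tau(P)=m(\psi P)+\int_0^\tau\Lambda_t(\cL P)\,dt.
\label{mom}
\end{align}
These equations are not closed, because $\cL$ raises degrees by two.

\subsection{Hermite Representation and Induced Closure}
\subsubsection{A Priori Bound on the Moments}
For a small $\epsilon_0>0$ define
\begin{align}
V(x,w,v)=\tfrac12w^2+U(x)+\epsilon_0xw+\tfrac12(\alpha/\delta+\epsilon_0)v^2+C,
\end{align}
with $C$ chosen so that $V\ge1$. Then $V$ is comparable to $1+x^4+w^2+v^2$. Along the unforced motion, with $w=\dot x$, Young's inequality gives
\begin{align}
\dot V=-(\lambda-\epsilon_0)w^2-\epsilon_0x\big(U'+\lambda w+\alpha v\big)-\beta(\alpha/\delta+\epsilon_0)v^2+\epsilon_0\delta vw\le-cV+C.
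\label{Vdot}
\end{align}
Let $W=V(X)+\xi^T\mathsf P\xi$, where $A^T\mathsf P+\mathsf PA$ is a large negative multiple of the identity. There are explicit constants such that $\cL W\le c_2-c_1W$ and $|\Sigma^T\nabla W|^2\le c_3W$. Put $\kappa=c_1/c_3$. For $0<a\le\kappa$ and $j\ge1$ we obtain $\cL e^{aW}\le a(c_2-c_1W/2)e^{aW}$ and $\cL W^j\le C-cW^j$. With $K_*=e^{2c_2/c_3}$, the first inequality implies $\cL e^{\kappa W}\le\frac{c_1}2(K_*-e^{\kappa W})$. Hence
\begin{align}
\cT_tW^j\le CW^j\quad(t\ge0),\qquad \cT_te^{aW}\le Ce^{aW}\quad(t\le1),\qquad \mu(e^{\kappa W})\le K_*.
\label{exp}
\end{align}

Choose $\varrho$ so that $|Z|^2/2\varrho^2\le\kappa W(Z)$. Let $H_\nu$ be the orthonormal Hermite polynomials of the centered Gaussian density $\gamma$ with covariance $\varrho^2I$. They satisfy $|H_\nu(Z)|\le e^{|Z|^2/4\varrho^2}$ \cite{Indritz61}, so $\mu(H_\nu^2)\le K_*$. By the Cauchy--Schwarz inequality, the exact moments obey
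\begin{align}
\mathcal J(m,\Lambda)&:=\sum_{|\nu|\le N'}\Big\{m(H_\nu)^2+\int_0^T\Lambda_\tau(H_\nu)^2d\tau\Big\}\nonumber\\
&\le R_N^2:=\binom{N'+d}{d}K_*\Big(1+TK_*\sup\psi^2e^{-\kappa W}\Big).
\label{cost}
\end{align}

\subsubsection{Minimum-Norm Closure}
We define $(m^N,\Lambda^N)$ as the minimizer of $\mathcal J$ subject to (\ref{mom}). It exists and is unique, because (\ref{mom}) defines a nonempty closed affine subspace of the Hilbert space with squared norm $\mathcal J$.

This is a standard linear-quadratic problem. Let $\mathbf m(\tau)$ collect the $\Lambda_\tau(H_\nu)$ with $|\nu|\le N$, and let $\mathbf u(\tau)$ collect the higher ones. Then (\ref{mom}) has the form $\dot{\mathbf m}=A_N\mathbf m+G_N\mathbf u$, and the minimizer obeys the linear closure
\begin{align}
\mathbf u=-G_N^T\mathbf R\,\mathbf m,\qquad -\dot{\mathbf R}=A_N^T\mathbf R+\mathbf RA_N-\mathbf RG_NG_N^T\mathbf R+I,\qquad\mathbf R(T)=0.
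\end{align}
The single-time moments minimize $\sum m(H_\nu)^2+\mathbf m(0)^T\mathbf R(0)\mathbf m(0)$ under linear constraints. For $T=0$ this reduces to the projection method of \cite{Dai92} with reference density $\gamma$.

Call a pair \textit{homogeneous} if it solves (\ref{mom}) with $m(1)=0$. Let $E_N(\tau)$ be the maximum of $|\Lambda_\tau(\varphi)|$ over homogeneous pairs with $\mathcal J\le1$, which is again given by a linear-quadratic problem. The exact moments differ from the minimizer by a homogeneous pair orthogonal to the minimizer. As in the hypercircle inequality \cite{Golomb59}, this gives the error bar
\begin{align}
|M_{S_\varepsilon}(\tau)-\Lambda^N_\tau(\varphi)|\le E_N(\tau)\sqrt{R_N^2-\mathcal J(m^N,\Lambda^N)}.
\label{bar}
\end{align}

\begin{theorem}\label{thm_main}
Assume (\ref{class}) and (\ref{fit}). The limit $M_S(\tau)$ exists and does not depend on $X(0)$, and
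\begin{align}
\sup_{0\le\tau\le T}|M_S(\tau)-\Lambda^N_\tau(\varphi)|\le C\varepsilon\,e^{C\sqrt{\log(1/\varepsilon)}}+C'e^{-c'N^{1/3}}.
\label{main}
\end{align}
The second term also bounds the error bar (\ref{bar}). The constant $C$ depends only on $\varphi,\psi,T$ and the constants in (\ref{eom}) and (\ref{class}). The constants $C',c'>0$ depend in addition on the filter and on the choice of $W$ and $\varrho$, but not on $N$.
\end{theorem}
The two terms are derived in the next two subsections.

\subsection{Error of the Closure}\label{sec_closure}
In this subsection constants may depend on the filter, and $\varphi,\psi$ may be any polynomials in $Z$. Since $R_N$ grows polynomially, it suffices to prove that $E_N(\tau)\le Ce^{-cN^{1/3}}$.

\subsubsection{Analyticity of the Semigroup}
Call a family of functions $F$ \textit{tame} if there are common constants $h_0,j,C$ such that, for each real $Z$, the map $h\mapsto F(Z+h)$ extends holomorphically to the complex ball $|h|<h_0$, with
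\begin{align}
|F(Z+h)|\le C\,W(Z)^j\exp\big(C|h|^2W(Z)\big).
\label{tame}
\end{align}
A polynomial is tame, and multiplication by a polynomial preserves tameness.

\begin{lemma}\label{lem_analytic}
Equation (\ref{sde}) has a unique stationary law $\mu$. If $F$ ranges over a tame family, then for some $c>0$ the functions $e^{ct}(\cT_tF-\mu(F))$, $t\ge0$, form a tame family.
\end{lemma}

\begin{proof}
We use a Girsanov shift along a controlled path, as in \cite{Guillin12}. The pair $(\mathsf M,\Sigma)$ is controllable. Indeed, the second input steers $\xi$ and the first prescribes the velocity path. The values $x(1)$ and $v(1)$ are then set by the independent functionals $\int\dot x\,dt$ and $\int e^{\beta t}\dot x\,dt$. Hence there are bounded paths $\eta,\mathbf a$, linear in $h$, with $\dot\eta=\mathsf M\eta+\Sigma\mathbf a$, $\eta(0)=h$ and $\eta(1)=0$. The process $Z+\eta$ solves (\ref{sde}) with $dB$ replaced by $dB+\Theta\,dt$, where
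\[
\Theta=\mathbf a+\frac{k_3}{\sigma}\big((x+\eta_1)^3-x^3,\ 0\big)^T.
\]
This is a polynomial in $h$, and $|\Theta|^2\le C|h|^2W$ for complex $|h|\le1$. Put $\mathcal R_h(t)=\exp(-\int_0^t\Theta^TdB-\frac12\int_0^t\Theta^T\Theta)$. For $t\le1$ and small $|h|$, the Cauchy--Schwarz inequality, Jensen's inequality in time and (\ref{exp}) give
\begin{align}
\E|\mathcal R_h(t)|^3\le\Big(\E\,e^{21\int_0^1|\Theta|^2}\Big)^{1/2}\le Ce^{C|h|^2W(Z(0))}.
\label{R}
\end{align}
In particular Novikov's condition holds, so for small real $h$
\begin{align}
\cT_tF(Z(0)+h)=\E\big[F(Z(t)+\eta(t))\,\mathcal R_h(t)\big],\qquad t\le1.
\label{gir}
\end{align}

At $t=1$ this shows that the transition laws are mutually equivalent and depend continuously on the starting point in total variation. On a compact set of starting points, any two of them therefore have an overlap bounded below. Together with $\cL W\le c_2-c_1W$, this is the hypothesis of Harris' theorem \cite{Hairer11}. The theorem yields a unique $\mu$, whose total variation distance from the law of $Z(t)$ is at most $Ce^{-ct}W(Z(0))$. By the Cauchy--Schwarz inequality and (\ref{exp}),
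\begin{align}
|\cT_tF-\mu(F)|\le Ce^{-ct}W^{j+1}\qquad\text{if }|F|\le W^j.
\label{harris}
\end{align}

For tame $F$ the right side of (\ref{gir}) is holomorphic for small $h$. It satisfies (\ref{tame}) by H\"older's inequality, (\ref{exp}) and (\ref{R}). This settles $t\le1$. For $t>1$ we apply (\ref{gir}) at time $1$ to $\cT_{t-1}F-\mu(F)$. Since $\eta(1)=0$, only the bound (\ref{harris}) at real points is needed.
\end{proof}

\subsubsection{Decay of the Error Bar}
Let $F$ be tame and let $\|\cdot\|$ be the norm of $L^2(\gamma)$. Cauchy's estimate on a circle of radius $\frac12h_0(1+W/k)^{-1/2}$ gives $|\partial_i^kF|\le C^kk!\,(1+W/k)^{k/2}W^j$. Since $W\le C(1+|Z|^4)$, the norm of $W$ in $L^{2k}(\gamma)$ is at most $Ck^2$. Hence $\|\partial_i^kF\|\le(Ck^{3/2})^k$.

Given $\nu$, choose $i$ with $\nu_i\ge|\nu|/d$. For $k\le\nu_i/2$, integration by parts gives
\[
|\langle F,H_\nu\rangle|\le\varrho^k\Big(\frac{(\nu_i-k)!}{\nu_i!}\Big)^{1/2}\|\partial_i^kF\|\le\Big(\frac{Ck^3}{|\nu|}\Big)^{k/2}.
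\]
Taking $k$ to be a small multiple of $|\nu|^{1/3}$, we find $|\langle F,H_\nu\rangle|\le Ce^{-c|\nu|^{1/3}}$. Both $\cL$ and multiplication by $\psi$ map $H_\nu$ to a combination of the $H_{\nu'}$ with $|\nu'-\nu|\le C$, with coefficients of polynomial growth. If $\Pi$ is the orthogonal projection onto $\cP_N$, it follows that
\begin{align}
\|\cL(1-\Pi)F\|+\|(1-\Pi)\cL F\|+\|\psi(1-\Pi)F\|\le Ce^{-cN^{1/3}},
\label{tail}
\end{align}
uniformly over a tame family.

The functions $\varphi_t=\cT_t\varphi$ and $F_\tau=\psi\varphi_\tau$ are tame by Lemma \ref{lem_analytic}, and so is $G_\tau=\int_0^\infty(\cT_tF_\tau-\mu(F_\tau))\,dt$. Their derivatives grow polynomially, so It\^o's formula gives $\partial_t\varphi_t=\cL\varphi_t$ and $\cL G_\tau=\mu(F_\tau)-F_\tau$. For a homogeneous pair, we integrate the derivative of $t\mapsto\Lambda_t(\Pi\varphi_{\tau-t})$ and use $m(1)=m(\cL\Pi G_\tau)=0$:
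\begin{align}
\Lambda_\tau(\varphi)=m\big(\psi\Pi\varphi_\tau-\mu(F_\tau)+\cL\Pi G_\tau\big)+\int_0^\tau\Lambda_t\big((\cL\Pi-\Pi\cL)\varphi_{\tau-t}\big)\,dt.
\end{align}
Both arguments belong to $\cP_{N'}$. The first equals $-\psi(1-\Pi)\varphi_\tau-\cL(1-\Pi)G_\tau$, and in the second $\cL\Pi-\Pi\cL=(1-\Pi)\cL-\cL(1-\Pi)$. When $\mathcal J\le1$, the Cauchy--Schwarz inequality and (\ref{tail}) give $|\Lambda_\tau(\varphi)|\le Ce^{-cN^{1/3}}$. This proves the second term of (\ref{main}).

\subsection{Error of the Shaping Filter}\label{sec_filter}
The rest of Theorem \ref{thm_main} follows from the next statement, applied with $S'=S_\varepsilon$ and with $S_*$ increased by one.

\begin{theorem}\label{thm_stab}
If $S$ and $S'$ satisfy (\ref{class}) and $|S-S'|\le\varepsilon\le\frac12$, then
\[
\sup_{t\ge0,\ 0\le\tau\le T}|M_S(t,\tau)-M_{S'}(t,\tau)|\le C\varepsilon\,e^{C\sqrt{\log(1/\varepsilon)}}.
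\]
Moreover $M_S(t,\tau)$ has a limit as $t\to\infty$, which is independent of $X(0)$.
\end{theorem}

Constants now depend on the spectra only through (\ref{class}). They are uniform for $X(0)$ in a bounded set. We enlarge $S_*$ so that the auxiliary spectra below also satisfy (\ref{class}).

The plan is as follows. After a floor $e^{-n}$ is added to the spectrum, the excitation contains independent oscillatory modes on each unit time interval. Through the cubic term, these modes erase the memory of the response in a time $e^{C\sqrt n}$. A change of the spectrum by $e^{-n}$ has little effect over such a time. We then remove the floor in geometric steps.

\subsubsection{Change of Variables and Scales}
Let $g$ be the stationary solution of $\dot g+\lambda g=f$. It has spectrum $S_g=S/(\lambda^2+\omega^2)$ and satisfies $\E|g(t)-g(t')|^2\le C|t-t'|$, so its paths are continuous. Its Cameron--Martin norm is given by $\|h\|_g^2=(2\pi)^{-2}\int|\hat h|^2/S_g$. The Gaussian inequalities used below can be found in \cite{Bogachev98}. In the variables $z=(x,w,u)$, with $w=\dot x-g$ and $u=v-\delta x$, equation (\ref{eom}) becomes
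\begin{align}
\dot x=w+g,\qquad\dot w=-\lambda w-U'(x)-\alpha(u+\delta x),\qquad\dot u=-\beta(u+\delta x).
\label{zsys}
\end{align}
Write $V(z)=V(x,w,u+\delta x)$. The forcing adds at most $C|g|V^{3/4}$ to (\ref{Vdot}), so
\begin{align}
\dot V\le-cV+C(1+g^4),\qquad\text{and hence}\qquad \|V(z(t))\|_{L^k}\le Ck^2\quad(k\ge1).
\label{Vmom}
\end{align}
The second bound holds, with one constant, for all the responses compared below.

Let $n$ be a sufficiently large integer and put
\[
Q=e^{\sqrt n}.
\]
We call $[j,j+1]$ a \textit{block}. By (\ref{Vmom}) and the Gaussian tail of a supremum, we can fix $K$ so that each of the events $\{V(z(t))>Kn^2\}$ and $\{\sup_{[j,j+1]}|g|>K\sqrt n\}$ has probability at most $e^{-n}$. A state with $V\le Kn^2$ is called \textit{moderate}. Let $\Phi=\varphi(X(t+\tau))\psi(X(t))$. Two facts will be used repeatedly.
\begin{itemize}
\item[(a)] Suppose that $V\le Cn^2$ initially and that $|g|\le C\sqrt n$ on an interval of length at most $T+1$. On this interval, the propagator of the linearized equations, its inverse, and the first four derivatives of the solution with respect to the initial state and $g$ are bounded by $Q^C$. Indeed $x^2\le Cn$ by (\ref{Vmom}), so the linearized system has a matrix of norm $C\sqrt n$ in the variables $(\sqrt n\,x,w,u)$. The higher derivatives follow by variation of constants.
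\item[(b)] An event of probability at most $Q^Ce^{-n}$ contributes at most $Q^Ce^{-n}$ to $\E|\Phi|$. This follows from H\"older's inequality, since $\|\Phi\|_{L^n}\le n^C$.
\end{itemize}

\subsubsection{Independent Local Modes}
Until the end of Lemma \ref{lem_memory} we assume that $S\ge e^{-n}$. Let $P_k$ be the orthonormal polynomials for the weight $\varpi=t^s(1-t)^s$ on $[0,1]$, and extend $h_k=\varpi P_k$ by zero. Let $D=\lceil Q^{K_1}\rceil$, where the constant $K_1$ is fixed in Lemma \ref{lem_regular}. Define
\begin{align}
g_0(t)=a\sum_{j\in\mathbb Z}\ \sum_{n\le k<D}\zeta_{jk}\,h_k(t-j),
\label{local}
\end{align}
where the $\zeta_j=(\zeta_{jk})_k$ are independent standard Gaussian vectors. By the Markov and Nikolskii inequalities for polynomials, we can choose $a=D^{-C}$ so that $g_0$ and its first $s$ derivatives are bounded by $|\zeta_j|/2D$ on block $j$. Note that $g_0$ vanishes at the integers.

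Let $h$ be the sum (\ref{local}) for a deterministic, finitely supported $\zeta$. Then $\|h\|_{H^s}\le C|\zeta|/D$. On each block, $h$ is orthogonal to the polynomials of degree less than $n$. The $n$-fold primitive of each piece is therefore supported in the same block, and the whole primitive has $L^2$ norm at most $\|h\|_2/n!$. We use the $H^s$ bound for $|\omega|\ge\omega_*$ and the primitive for $|\omega|\le\omega_*$:
\[
\|h\|_g^2\le C\|h\|_{H^s}^2+Ce^n\,\frac{\omega_*^{2n}}{(n!)^2}\,\|h\|_2^2\le|\zeta|^2.
\]
For every test function $b$ it follows that $\operatorname{Var}\int bg_0=\sup_{|\zeta|\le1}(\int bh)^2\le\operatorname{Var}\int bg$. The difference of the two covariances is thus a covariance, and we may write
\begin{align}
g=g_0+r,
\end{align}
where $r$ is a continuous Gaussian process independent of $\zeta$. \textit{Conditionally on $r$, the states $z(j)$ form a Markov chain.}

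Call block $j$ \textit{regular} if three conditions hold: $|\zeta_j|\le D$; $|g|\le K\sqrt n$ on the block; and for every moderate $z(j)$, the three singular values of $\partial z(j+1)/\partial\zeta_j$ are at least $a/D$. As in \cite{Hairer13}, nondegeneracy will come from the roughness of the noise. Here we exploit it by a counting argument.

\begin{lemma}\label{lem_regular}
If $K_1$ is large enough, a block is irregular with probability at most $3e^{-n}$.
\end{lemma}

\begin{proof}
Take $j=0$. Each of the first two conditions fails with probability at most $e^{-n}$. Call a solution on $[0,1]$ \textit{admissible} if $z(0)$ is moderate and $|g|\le K\sqrt n$. In this proof the constants $C$ do not depend on $K_1$.

\textit{Step 1: a small ball estimate.} We claim that there is $C_0\geq1$ such that, for every interval $J\subset[0,1]$ of length $\ell\le1/Q$ and every deterministic function $x_0$,
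\begin{align}
\Pb\Big(\text{some admissible solution has }\sup_J|x-x_0|\le\ell^{C_0}\Big)\le e^{-Q}.
\label{ball}
\end{align}
Divide $J$ into $\lceil Q\rceil$ equal pieces, each of length at least $\ell^3$. In each piece place a rescaled copy $b_i$ of a fixed smooth bump, normalized in $L^2$. Let $b$ be a combination of the $b_i$ with $\|b\|_2=1$. Then $|\hat b|^2\le\ell$ and $\|\dot b\|_2\le C\ell^{-3}$. So at least half of $\int|\hat b|^2$ lies in $\omega_*\le|\omega|\le C\ell^{-3}$, where $S_g\ge\ell^C$. The covariance matrix of the Gaussian vector $(\int b_ig)_i$ is therefore at least $\ell^CI$.

Put $\eta=\ell^{C_0}$. Group the solutions in (\ref{ball}) according to the value of $(w,u)$ at the left end of $J$, rounded to accuracy $\eta$. There are at most $\ell^{-C}\eta^{-2}$ groups. Within a group, the last two equations of (\ref{zsys}) determine $w$ on $J$ up to $\ell^{-C}\eta$. Hence $\int b_ig=-\int(\dot b_ix+b_iw)$ is determined up to $\ell^{-C}\eta$. The probability in (\ref{ball}) is thus at most $\ell^{-C}\eta^{-2}(\ell^{-C}\eta)^{\lceil Q\rceil}$, which proves the claim for large $C_0$.

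\textit{Step 2: the adjoint solution.} Suppose that the singular value condition fails along an admissible solution. The adjoint of the linearized system is
\begin{align}
\dot p_1=(k_1+\alpha\delta+3k_3x^2)\,p_2+\beta\delta p_3,\qquad\dot p_2=\lambda p_2-p_1,\qquad\dot p_3=\alpha p_2+\beta p_3,
\label{adj}
\end{align}
and $p(1)^T\partial z(1)/\partial\zeta_{0k}=a\int p_1h_k$. So some solution with $|p(1)|=1$ has $\sum_{n\le k<D}(\int p_1h_k)^2<D^{-2}$. By (a), $\|p\|_{C^2}\le Q^C$ and $|p(t)|\ge Q^{-C}$. By Jackson's theorem, $p_1$ is uniformly within $Q^C/D$ of a polynomial of degree less than $D$. Consequently, in $L^2(\varpi)$, $p_1$ is within $Q^C/D$ of its projection on $P_0,\dots,P_{n-1}$.

Let $I=[\frac14,\frac34]$. On this interval we use the interpolation inequalities
\begin{align}
\|\dot\phi\|_\infty\le C\|\phi\|_\infty^{1/2}\|\phi\|_{C^2}^{1/2},\qquad\|\dot\phi\|_\infty\le C\|\phi\|_2^{2/5}\|\phi\|_{C^2}^{3/5}.
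\label{interp}
\end{align}
The first of them and (\ref{adj}) give $\|p_1\|_\infty\le Q^C\|p_2\|_\infty^{1/2}$, and then $\|p_3\|_\infty\le Q^C\|p_2\|_\infty^{1/4}$. Since $|p|\ge Q^{-C}$, we conclude that $|p_2|\ge Q^{-C}$ on a subinterval of $I$ of length $2\ell$, where $\ell=Q^{-C}$.

Apply (\ref{ball}) with $x_0=0$ to all intervals of a grid of mesh $\ell$. Outside an event of probability $e^{-Q}/\ell$, $|x|$ exceeds $\ell^{C_0}$ somewhere in our subinterval. Since $|\dot x|\le Q$, the subinterval contains an interval $J$, from a grid of mesh $\ell'=\ell^{C_0}/2Q$, on which $x$ has constant sign.

\textit{Step 3: counting.} Label each such pair $(z,p)$ by $J$, by the sign of $x$ on $J$, and by the $n+2$ numbers $\int p_1h_k$ $(k<n)$, $p_2(\frac14)$, $p_3(\frac14)$, rounded to accuracy $1/D$. There are at most $(Q^CD)^{n+3}=\exp(O(n^{3/2}))$ labels.

Take two pairs with the same label, possibly for different paths $g$. Their components $p_1$ differ by at most $Q^C/D$ in $L^2(I)$. By the last two equations of (\ref{adj}), their components $p_2,p_3$ differ by at most $Q^C/D$ uniformly on $I$. By (\ref{interp}), their derivatives $\dot p_1$ differ by at most $Q^CD^{-2/5}$. The first equation of (\ref{adj}) now gives $|x^2-\tilde x^2|\le Q^CD^{-2/5}$ on $J$. The signs agree, so $|x-\tilde x|\le Q^CD^{-1/5}$ there.

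Choose $K_1$ so that this is at most $(\ell')^{C_0}$. Fix one representative of each label and use it as $x_0$ in (\ref{ball}). Each label then occurs with probability at most $e^{-Q}$. The total probability is at most $\exp(O(n^{3/2})-Q)\le e^{-n}$.
\end{proof}

We next perturb the transition over one block. Fix $r$, a moderate state $z$, a vector $\Delta$ and a continuous function $g_1$. For $|\theta|\le1$, let $\mathcal F_\theta(\zeta_j)$ be the state reached at the end of the block from $z+\theta\Delta$ under the forcing $g+\theta g_1$.

\begin{lemma}\label{lem_block}
There are a constant $C_1$ and a weight $\chi(z,r,\zeta_j)\in[0,1]$, equal to $1$ if the block is regular, with the following property. Define the measures $\nu_\theta(G)=\E_{\zeta_j}[\chi\,G(\mathcal F_\theta)]$. If $Q^{C_1}(|\Delta|+\sup|g_1|)\le\varkappa\le1$, then in the norm dual to $\sup|G|$,
\begin{align}
\|\nu_{\pm1}-\nu_0\|\le\varkappa,\qquad\|\nu_1+\nu_{-1}-2\nu_0\|\le\varkappa^2.
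\label{diff}
\end{align}
\end{lemma}

\begin{proof}
This is a localized Malliavin integration by parts. Let $\chi_0$ be a smooth cutoff, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty]$. Put $\Gamma_\theta=\nabla\mathcal F_\theta\nabla\mathcal F_\theta^T$. If $|r|\le K\sqrt n+1$ on the block, set
\[
\chi=\chi_0\big(|\zeta_j|^2/D^2\big)\,\chi_0\big((a/D)^6/\det\Gamma_0\big).
\]
Otherwise set $\chi=0$. On the support of $\chi$ we have $|g_0|\le1$, so (a) applies, and $\det\Gamma_\theta\ge(a/D)^6/4$ if $C_1$ is large. Let $\Xi=\nabla\mathcal F_\theta^T\,\Gamma_\theta^{-1}\,\partial_\theta\mathcal F_\theta$. For smooth bounded $G$ we have $\partial_\theta G(\mathcal F_\theta)=\Xi\cdot\nabla[G(\mathcal F_\theta)]$. Hence, for any smooth $\rho_\theta$ that vanishes outside the support of $\chi$,
\[
\partial_\theta\E_{\zeta_j}[\rho_\theta\,G(\mathcal F_\theta)]=\E_{\zeta_j}\Big[\big(\partial_\theta\rho_\theta+\rho_\theta\,\zeta_j\cdot\Xi-\operatorname{div}(\rho_\theta\Xi)\big)\,G(\mathcal F_\theta)\Big].
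\]
Apply this identity twice, starting from $\rho_\theta=\chi$. All factors are bounded by $Q^C$, and each $\theta$-derivative of $\mathcal F_\theta$ contributes a factor $|\Delta|+\sup|g_1|$. Thus $|\partial_\theta^k\nu_\theta(G)|\le\varkappa^k\sup|G|$ for $k=1,2$ when $C_1$ is large, and (\ref{diff}) follows.
\end{proof}

\subsubsection{Loss of Memory}
Lemma \ref{lem_block} can merge two responses that are already close. To bring them close, we need an excitation that moves every state into one well without using low frequencies. We obtain it by the classical device of vibrational control \cite{Meerkov80}.

\begin{lemma}\label{lem_sync}
There are $\eta_0>0$ and a function $h_*$ such that the following holds for all large $L$. If $|g-h_*|\le\eta_0$ on $[-L,L]$, then any two solutions with $V\le e^{cL}$ at time $-L$ are within $e^{-cL}$ of each other at time $L$. Moreover $\Pb(\sup_{[-L,L]}|g-h_*|\le\eta_0/2)\ge e^{-CL}$.
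\end{lemma}

\begin{proof}
Let $x_*$ be a minimum of $U$. Since $U''(x_*)>0$, the corresponding equilibrium is linearly stable. It is the center of an ellipsoid $\mathcal O$ that is invariant when $|g|$ is small, and in which solutions approach each other exponentially. Also, if $|g|\le1$ on $[-L,0]$, then (\ref{Vmom}) places $z(0)$ in a fixed compact set $\mathcal K$. It remains to steer $\mathcal K$ into $\mathcal O$.

First put $g=0$ and add a force $F_0(t)$ to the equation for $w$. For a large constant $F_0$ there is a single equilibrium. The energy $\frac12w^2+U-F_0x+\alpha v^2/2\delta$ has derivative $-\lambda w^2-\alpha\beta v^2/\delta$, so by LaSalle's principle this equilibrium is globally asymptotically stable. From the equilibrium, we can move $x$ smoothly to $x_*$ and hold it there until $v$ is small. The required force is read off from (\ref{eom}). If the first stage is long enough, the two stages together send $\mathcal K$ into the interior of $\mathcal O$ in some time $T_0$. This property survives small $L^1$ changes of $F_0$. We may therefore take $F_0=-k_3A_0^3$ with $A_0\in C_c^\infty(0,T_0)$.

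Next choose a smooth periodic $Y_0$ whose averages satisfy $\langle Y_0\rangle=0$ and $\langle Y_0^3\rangle=1$, with $\langle Y_0^2\rangle$ as small as we wish. A tall narrow pulse minus its mean has these properties. Let $Y=A_0(t)Y_0(\Omega t)$ and $g=\dot Y$. The variable $\bar x=x-Y$ satisfies $\dot{\bar x}=w$, and it equals $x$ at times $0$ and $T_0$. By the periodic averaging theorem, as $\Omega\to\infty$ the triple $(\bar x,w,u)$ converges, uniformly over $\mathcal K$, to the solution with $g=0$ and added force
\[
-k_3A_0^3-3k_3A_0^2\langle Y_0^2\rangle\,\bar x.
\]
For small $\langle Y_0^2\rangle$ and large $\Omega$, the forcing $\dot Y$ therefore sends $\mathcal K$ into $\mathcal O$. So does every $g$ with $|g-\dot Y|\le2\eta_0$, for a small $\eta_0$. This $\eta_0$ does not depend on $\Omega$, because the local Lipschitz constants of the equations for $(\bar x,w,u)$ do not.

Let $h_*$ be $\dot Y$ with the frequencies $|\omega|\le\omega_*$ removed. As $\Omega\to\infty$, $\hat Y$ tends to zero boundedly and pointwise. We can thus fix $\Omega$ so that $|h_*-\dot Y|\le\eta_0$ on $\R$, which proves the first assertion.

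By (\ref{class}), $\|h_*\|_g\le C$. The Cameron--Martin formula and symmetry bound the probability in the lemma from below by $e^{-\|h_*\|_g^2/2}\,\Pb(\sup_{[-L,L]}|g|\le\eta_0/2)$. By Anderson's inequality, the last probability is at least that for the Ornstein--Uhlenbeck process with spectrum $S_*/(\lambda^2+\omega^2)$. By the Markov property, this is at least $e^{-CL}$.
\end{proof}

\begin{lemma}\label{lem_memory}
There is an integer $t_n\le Q^C$ with the following property. Let $z,\tilde z$ solve (\ref{zsys}) after an integer time $j_0$ and satisfy (\ref{Vmom}). Suppose that $(z(j_0),\tilde z(j_0),r)$ is independent of $(\zeta_j)_{j\ge j_0}$. Then $|\E\Phi-\E\tilde\Phi|\le Q^Ce^{-n}$ for $t\ge j_0+t_n$.
\end{lemma}

\begin{proof}
Take an integer $L\le C\sqrt n$ with $e^{cL}\ge\max(Kn^2,4Q^{C_1})$. Let $p_*\ge Q^{-C}$ be the lower bound on the probability in Lemma \ref{lem_sync}. Starting at $j_0$, place $N_w=\lceil Q/p_*^2\rceil$ consecutive windows of $2L+1$ blocks each, and let $t_n$ be their total length. Let $d_i$ be the uniform distance between $g$ and the translate of $h_*$ on the first $2L$ blocks of window $i$. Call the window \textit{favorable} if $d_i\le\eta_0$.

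The number of favorable windows is at least $\sum_i\chi_0(2d_i/\eta_0)$, whose mean is at least $N_wp_*$. Adding $h$ to $g$ changes this sum by at most $C\sqrt{N_w}\|h\|_{H^1}\le C\sqrt{N_w}\|h\|_g$. By Gaussian concentration, at least $N_wp_*/2\ge Q/2$ windows are favorable, except with probability $e^{-cN_wp_*^2}\le e^{-cQ}$.

Now condition on $r$ and the initial states, and drive $\tilde z$ by a copy $\tilde\zeta$ of $\zeta$, chosen block by block. On the last block of a window, if the states differ, we couple the two transitions maximally. On all other blocks we take $\tilde\zeta_j=\zeta_j$. This changes the law of neither response.

Suppose that at the start of a last block $j$, the state $z$ is moderate, $|z-\tilde z|\le Q^{-C_1}/4$, and $\Pb(\text{block }j\text{ is irregular}\mid r)\le\frac14$. These conditions are decided before $\zeta_j$ is drawn. By Lemma \ref{lem_block} with $\Delta=\tilde z-z$ and $g_1=0$, the two transition laws then have overlap at least $\frac34-\frac14$. So the states meet with conditional probability at least $\frac12$.

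By (\ref{Vmom}), Lemma \ref{lem_regular} and Markov's inequality, outside an event of probability $Q^Ce^{-n}$ both states are moderate at all integer times in the windows, and all the conditional probabilities of irregularity are at most $\frac14$. By Lemma \ref{lem_sync}, every favorable window then meets the three conditions. The states thus fail to meet with probability at most $Q^Ce^{-n}+e^{-cQ}+2^{-Q/2}$. After they meet, the responses coincide, and (b) completes the proof.
\end{proof}

\subsubsection{Comparison of Two Spectra}
\begin{lemma}\label{lem_compare}
Let $S_1,S_2$ satisfy (\ref{class}) and $e^{-n}\le S_1\le S_2\le S_1+2e^{-n}$. Then $|M_{S_1}(t,\tau)-M_{S_2}(t,\tau)|\le Q^Ce^{-n}$ for all $t\ge0$ and $\tau\le T$.
\end{lemma}

\begin{proof}
Let $g$ correspond to $S_1$, with response $z$, and let an independent $g_1$ correspond to $S_2-S_1$. Both processes $g\pm g_1=g_0+(r\pm g_1)$ correspond to $S_2$. Put $j_1=\lfloor t\rfloor$ and $j_0=\max(0,j_1-t_n)$. Let $\Delta=0$ if $j_0>0$. If $j_0=0$, let $\Delta=(0,-g_1(0),0)$, which keeps $X(0)$ fixed.

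For $\theta=0,\pm1$, let $z_\theta$ start from $z(j_0)+\theta\Delta$ under the forcing $g+\theta g_1$, and let $\Phi_\theta$ be its observable. Then $\E\Phi_0=M_{S_1}(t,\tau)$. Also $\E\Phi_{\pm1}$ equals $M_{S_2}(t,\tau)$ if $j_0=0$, and is within $Q^Ce^{-n}$ of it otherwise, by Lemma \ref{lem_memory}. It remains to bound $\E[\Phi_1+\Phi_{-1}-2\Phi_0]$.

We multiply $\Phi_\theta$ by the following factors:
\begin{itemize}
\item the indicator that $|g_1|\le C\sqrt n\,e^{-n/2}$ on $[j_0,t+\tau]$;
\item for each $j_0\le j<j_1$, the indicator that $z_\theta(j)$ is moderate, times $\chi(z_\theta(j),r,\zeta_j)$;
\item the indicator that $z_\theta(j_1)$ is moderate and $|g|\le K\sqrt n$ on $[j_1,t+\tau]$.
\end{itemize}
At time $j_0$ we use $z(j_0)$ in place of $z_\theta(j_0)$ in these factors. Their product differs from $1$ with probability at most $Q^Ce^{-n}$. By (b), it changes each $\E\Phi_\theta$ by at most $Q^Ce^{-n}$.

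Condition on $r$, $g_1$ and $z(j_0)$, with the first indicator equal to $1$. The weighted mean of $\Phi_\theta$ is then a product of at most $t_n$ sub-Markov operators, applied to a function $\Psi_\theta$ of the state at time $j_1$. By Lemma \ref{lem_block}, each operator satisfies (\ref{diff}) in the operator norm on bounded functions, with $\varkappa=Q^Ce^{-n/2}$. By (a), the function $Q^{-C}\Psi_\theta$ is bounded by $1$ and satisfies (\ref{diff}) in the uniform norm.

The constant in (\ref{diff}) is additive under products of contractions. This is clear for the first differences. For the second difference it follows from the identity
\[
\sum_\pm(\mathsf A_\pm\mathsf B_\pm-\mathsf A_0\mathsf B_0)=\sum_\pm(\mathsf A_\pm-\mathsf A_0)\mathsf B_0+\mathsf A_0\sum_\pm(\mathsf B_\pm-\mathsf B_0)+\sum_\pm(\mathsf A_\pm-\mathsf A_0)(\mathsf B_\pm-\mathsf B_0).
\]
The second difference of the weighted means is therefore at most $Q^C(t_n+1)^2\varkappa^2\le Q^Ce^{-n}$.
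\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_stab}]
For fixed $t$ we have $M_{S+e^{-k}}(t,\tau)\to M_S(t,\tau)$ as $k\to\infty$, because the solution depends continuously on $g$ and has uniformly bounded moments. Applying Lemma \ref{lem_compare} to consecutive floors gives, uniformly in $t$,
\begin{align}
|M_S(t,\tau)-M_{S+e^{-n}}(t,\tau)|\le\sum_{k>n}e^{C\sqrt k-k}\le Q^Ce^{-n}.
\label{tele}
\end{align}
The same holds for $S'$. Take $n=\lfloor\log(1/\varepsilon)\rfloor$, and use Lemma \ref{lem_compare} to compare both $S+e^{-n}$ and $S'+e^{-n}$ with $\max(S,S')+e^{-n}$. This proves the estimate for small $\varepsilon$. For the other values of $\varepsilon$ it follows from (\ref{Vmom}).

Finally, apply Lemma \ref{lem_memory} to the spectrum $S+e^{-n}$, with $j_0=0$ and two responses started at any times $t_0,\tilde t_0\le0$. By stationarity and (\ref{tele}), the values $M_S(t,\tau)$ for all $t\ge t_n$ and all initial states in a bounded set differ by at most $Q^Ce^{-n}$. Letting $n\to\infty$ shows that the limit exists and does not depend on $X(0)$.
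\end{proof}

The power of $\varepsilon$ in Theorem \ref{thm_stab} cannot be increased in general. For a constant spectrum, It\^o's formula gives the steady state balance $\lambda\E\dot x^2+(\alpha\beta/\delta)\E v^2=\pi S$, which is exactly linear in $S$.

\section{Applications to Bistable Energy Harvesters under Wave Excitation}\label{sec_app}
In \cite{Joo15} the base motion has the one-sided spectrum $q\,\omega^{-5}\exp(-\omega^{-4})$. The two-sided spectrum of $f=\ddot y$ is then
\begin{align}
S(\omega)=\frac{q}{2|\omega|}\exp(-\omega^{-4}).
\label{PM}
\end{align}
It satisfies (\ref{class}) with $s=2$ for every $q>0$. So do the force spectra obtained from the JONSWAP spectrum and from the frequency-shifted spectra of \cite{Joo15}, which we take to vanish below the shift.

All these spectra are continuous and tend to zero at infinity, so filters satisfying (\ref{fit}) exist for every $\varepsilon$. Indeed $\sqrt S$ is a continuous function of $(1+\omega^2)^{-1}\in[0,1]$ that vanishes at $0$. By Weierstrass' theorem there is a real polynomial $P$ with $P(0)=0$ and $|P((1+\omega^2)^{-1})^2-S|\le\varepsilon/2$. The transfer function
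\[
\sqrt{2\pi}\;P\Big(\frac1{1+\omega^2}\Big)\Big(\frac{1-i\omega}{1+i\omega}\Big)^{\deg P}
\]
is stable and strictly proper. A minimal realization of it, together with $\sigma^2=\pi\varepsilon$, gives (\ref{filter}) and (\ref{fit}). Any other stable, strictly proper filter that fits $S$ within $\varepsilon/2$ can be used in the same way.

\subsection{Single-Degree-of-Freedom Bistable Oscillator}
For $\alpha=0$ and $\varphi=\psi=x$, Theorem \ref{thm_main} gives the variance and the correlation function $C_{xx}(\tau)$ with the error (\ref{main}). This holds for every $q$, including the regime where intra-well and cross-well motions coexist.

By contrast, the MECC output cannot be exact even when its cost function vanishes. In that case its two closure coefficients are equal, and its spectra satisfy $|S_{xy}|^2=S_{xx}S_{yy}$. Unit coherence makes $x$ a linear functional of $y$, and hence Gaussian. This contradicts the quartic exponential marginal that the method assumes.

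\textbf{Response-excitation correlation.} For a smooth compactly supported $b$, equation (\ref{eom}) gives
\[
\int\ddot b\,y\,dt=\int\big\{(\ddot b-\lambda\dot b)\,x+b\,(U'(x)+\alpha v)\big\}\,dt.
\]
The correlation of $x$ with the left side is therefore an integral of two-time response moments. Moreover $\E|y(0)-\int\ddot b\,y|^2=\int|\omega^{-2}+\hat b|^2S\,d\omega$. This can be made arbitrarily small, because the transforms $\hat b$ are dense in $L^2(S\,d\omega)$. By the Cauchy--Schwarz inequality, $C_{xy}(\tau)$ is also obtained to any accuracy.

\subsection{Bistable Oscillator with an Electromechanical Transducer}
For $\alpha>0$, the choice $\varphi=\psi=v$ gives $C_{vv}(\tau)$ and the mean square voltage, which determines the harvested power, with the same error bound.

\textbf{Joint pdf of displacement and voltage.} The following holds for all $\alpha\ge0$. Take $T=0$ and $\psi=1$, and define
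\[
\rho_N=\gamma\sum_{|\nu|\le N'}m^N(H_\nu)\,H_\nu.
\]
We show that the $(x,v)$-marginal of $\rho_N$ converges in $L^1$ to the exact steady state pdf as $N\to\infty$ and then $\varepsilon\to0$.

Repeat the shift of Lemma \ref{lem_analytic} with $\eta(0)=0$ and $\eta(1)=h$, starting from $\mu$. This gives $\mu(F(\cdot-h))=\E[F(Z(1))\mathcal R_h(1)]$. By (\ref{R}), (\ref{exp}) and Cauchy's estimate, $|\mu(\partial^\nu F)|\le C_\nu\sup|F|$ for every $\nu$. So $\mu$ has a bounded density $\rho$, by Sobolev embedding. Then $\sum_\nu\mu(H_\nu)^2=\int\rho^2/\gamma\le C\mu(e^{\kappa W})<\infty$.

By minimality, the sequence $(m^N(H_\nu))_\nu$ has no larger $\ell^2$ norm than $(\mu(H_\nu))_\nu$. By Section \ref{sec_closure}, it converges to that sequence in each coordinate. It therefore converges in $\ell^2$, and the $\ell^2$ distance bounds $\|\rho_N-\rho\|_{L^1}$.

Next, Section \ref{sec_filter} applies to $\Phi=G(x(t),v(t))$ for integer $t$ and any continuous $G$ with $|G|\le1$. The constants do not depend on $G$, because $\Psi_\theta$ no longer depends on $\theta$. Thus the law of $(x,v)$ converges in total variation along integer times, and its limit is within $C\varepsilon e^{C\sqrt{\log(1/\varepsilon)}}$ of the marginal of $\rho$. Since $\varepsilon$ is arbitrary, the limit has a density, and the claim follows.

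\section{Conclusions}
We have closed the two-time moment equations of a bistable harvester by a minimum-norm principle and proved convergence to the exact steady state statistics under Gaussian wave excitation. Replacing the spectrum by a filter of accuracy $\varepsilon$ costs $\varepsilon^{1-o(1)}$, uniformly in time. Truncating the moment equations at order $N$ costs $O(e^{-c'N^{1/3}})$ for a given filter. The results cover both systems and all the spectra considered in \cite{Joo15}, at every excitation intensity.

The method is more expensive than MECC, since the number of unknowns grows like $N^d$. The computable error bar covers only the closure error, and the constant in the filter estimate is not intended for numerical use. For the single-time pdf we have proved convergence without a rate, and at two times we have treated moments rather than densities. Non-Gaussian forcing and spectra with a high-frequency cutoff are not covered. The natural next step is a numerical study, which should address the round-off errors reported for polynomial bases in \cite{He11}.

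\end{document}
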